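\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\V}{\mathfrak{V}}
\DeclareMathOperator{\pot}{pot}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ind}{ind}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}

\begin{document}

\title{Potentials of finite algebras and congruence modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_n$ be the free algebra of rank $n$ in the variety generated by a finite algebra $A$. If the variety is congruence modular, we prove that $\log|F_n|$ has order of growth $n^sd^n$, where $d$ is the cardinality of a quotient of $A$ and $s\in\{-\frac12,0,1,2,\dots\}$, and we describe $d$ and $s$ in terms of congruences. Thus the potential $\limsup\sqrt[n]{\log|F_n|}$ is an integer. Conversely, every locally finite idempotent variety that is not congruence modular has finite members whose expansions have irrational potentials. We also show that the potential of a finite semigroup need not be an integer, and that integrality of the potential of a finite algebra is undecidable.
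\end{abstract}

\section{Introduction}

Let $A$ be a finite algebra of an arbitrary signature, and let $F_n$ be the free algebra of rank $n$ in the variety $\var A$. The sequence $|F_n|$ is the {\it free spectrum} of $A$. Olshanskii \cite{O} measured its growth by the {\it potential}
$$\pot A=\limsup_{n\to\infty}\sqrt[n]{\log|F_n|}\le |A|.$$
For groups and rings, he proved that $\pot A=|A|$ exactly when $A$ is monolithic with a non-abelian monolith. (An algebra is {\it monolithic} if it has a least nonzero congruence, its {\it monolith}.) He asked whether the potential of a finite group is an integer and whether the upper limit is a limit; see \cite{BO} for similar questions on linear algebras. Xue, Yang and Yao \cite{XYY} answered both questions for groups by proving that $\log|F_n|\sim Cn^sd^n$ with integers $d$ and $s$.

We ask which finite algebras obey a law of this kind, and find that the dividing line is congruence modularity. A variety is {\it congruence modular} if all its members have modular congruence lattices. Examples are the varieties of groups, rings, loops, quasigroups and lattices, with any additional operations. In this setting Kearnes \cite{K}, extending Higman's work on groups \cite{Hi}, described the algebras whose free spectrum has no doubly exponential lower bound. Berman \cite{Be} obtained lower bounds for algebras with a non-abelian monolith and two-sided bounds for simple algebras. Our first theorem gives the order of growth of $\log|F_n|$ throughout the modular case. We write $u_n\asymp v_n$ if $u_n/v_n$ lies between two positive constants for all large $n$.

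\begin{Thm}\label{th1}
Let $A$ be a nontrivial finite algebra in a congruence modular variety. Then
$$\log|F_n|\asymp n^sd^n,$$
where $d$ is the cardinality of a homomorphic image of $A$ and $s\in\{-\frac12,0,1,2,\dots\}$. In particular, $\sqrt[n]{\log|F_n|}$ converges to the integer $d=\pot A$. The pair $(d,s)$ is the lexicographically largest of the corresponding pairs for the monolithic quotients of $A$.
\end{Thm}

To find $d$ and $s$ we use higher commutators. For congruences $\alpha_1,\dots,\alpha_k$ of $A$, the notation $[\alpha_1,\dots,\alpha_k]\ne0$ means the following. There are tuples ${\bf a}_i,{\bf b}_i$, congruent entrywise modulo $\alpha_i$, and polynomials (term operations with constants) $f,g$ such that
$$f({\bf a}_1,\dots,{\bf a}_k)\ne g({\bf a}_1,\dots,{\bf a}_k),$$
while equality holds as soon as one or more of the ${\bf a}_i$ are replaced by the corresponding ${\bf b}_i$. For $k=0$ the condition holds since $|A|>1$. This is the two-term form of Bulatov's commutator \cite{Bu,AM,Mo}; we need only the definition just given.

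For $s\ge0$, call a congruence $\theta$ {\it $s$-persistent} if
$$[\underbrace{\theta,\dots,\theta}_{s},\alpha_1,\dots,\alpha_k]\ne0$$
for all $k\ge0$ and all, not necessarily distinct, congruences $\alpha_i\not\le\theta$. The full congruence is $0$-persistent. The {\it index} of $\theta$ is $|A/\theta|$.

\begin{Thm}\label{th2}
Let $A$ be a finite monolithic algebra with monolith $\mu$ in a congruence modular variety.

(a) If $\mu$ is non-abelian, then $d=|A|$. Here $s=-\frac12$ if the operations of $A$ preserve a partial order other than equality, and $s=0$ otherwise.

(b) If $\mu$ is abelian, then $d$ is the largest index of a $0$-persistent congruence, and $s$ is the largest integer for which some congruence of index $d$ is $s$-persistent. Moreover, $d\le|A/\mu|$.
\end{Thm}

So the criterion of \cite{O} for the equality $\pot A=|A|$ holds in every congruence modular variety. This includes $\Omega$-rings, as was expected in \cite{O}.

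An {\it expansion} of an algebra is obtained by adding operations to it. A variety is {\it idempotent} if its operations satisfy $f(x,\dots,x)=x$. The {\it Shannon capacity} of a finite graph $\Gamma$ is $\Theta(\Gamma)=\lim\sqrt[n]{\ind\Gamma^n}$. Here $\ind$ is the independence number, and two distinct tuples are adjacent in $\Gamma^n$ if their entries are equal or adjacent in every position. For the pentagon, $\Theta=\sqrt5$ \cite{L}.

\begin{Thm}\label{th3}
Let $\V$ be a locally finite idempotent variety. All expansions of finite algebras from $\V$ have integer potentials if and only if $\V$ is congruence modular.

Moreover, suppose that $\V$ is not congruence modular, and let $\mathcal E$ be the class of expansions of its finite members by finitely many operations.

(a) For every finite non-complete graph $\Gamma$, there are $A\in\mathcal E$ and a positive integer $q$ with $\pot A=q\,\Theta(\Gamma)$.

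(b) If $\V$ has finite signature, then no algorithm decides, given $A\in\mathcal E$, whether $\pot A$ is an integer.
\end{Thm}

In particular, taking the variety of sets for $\V$, we see that integrality of the potential is undecidable for finite algebras of finite signature. Integrality fails even for a single associative operation.

\begin{Thm}\label{th4}
For every positive multiple $m$ of $6$, there is a completely $0$-simple semigroup $R_m$ of order $6m^2+1$ such that
$$2^{m/(m-1)}\le\pot R_m\le 2\cdot12^{12/m}.$$
Hence $2<\pot R_m<3$ for $m\ge78$, and the potentials of finite semigroups accumulate at $2$.
\end{Thm}

\section{Proofs of Theorems 1 and 2}

We identify $F_n$ with the set of $n$-ary term operations of $A$, and denote the set of $n$-ary polynomials by $P_n=P_n(A)$. Replacing constants by new variables gives
$$|F_n|\le|P_n|\le|F_{n+|A|}|.$$
The algebra $A$ is a subdirect product of its monolithic quotients $A_1,\dots,A_r$, whence
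$$\max_i|P_n(A_i)|\le|P_n(A)|\le\prod_i|P_n(A_i)|.$$
It therefore suffices to prove that $\log|P_n|\asymp n^sd^n$ for monolithic algebras, with $d$ and $s$ as in Theorem \ref{th2}. In the rest of this section, $A$ and $\mu$ are as in that theorem. Modularity is used only in the following lemma.

\begin{Lemma}\label{lem1}
There is a subset $U\subseteq A$ with these properties.

(i) Any two distinct elements of $A$ are separated by a unary polynomial with values in $U$.

(ii) If $\mu$ is non-abelian, then $U=\{0,1\}$, and both lattice operations on $U$ are restrictions of polynomials.

(iii) If $\mu$ is abelian, then there are an element $0\in U$ and operations $+$ and $-$ on $U$, both restrictions of polynomials, such that $x+0=0+x=x-0=x$, and $x-y=0$ if and only if $x=y$.
\end{Lemma}

\proof Let $U$ be a $(0,\mu)$-minimal set in the sense of \cite{HM}. Then $U=e(A)$ for a unary polynomial $e=e^2$, and $\mu$ is nonzero on $U$ (\cite{HM}, 2.8). The pairs $(a,b)$ with $ep(a)=ep(b)$ for all unary polynomials $p$ form a congruence. It does not contain $\mu$, so it is zero. This proves (i).

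In a congruence modular variety, the minimal sets have type ${\bf 2}$, ${\bf 3}$ or ${\bf 4}$ and have empty tails (\cite{HM}, 8.5). Type ${\bf 2}$ is the abelian case (\cite{HM}, 5.7). For types ${\bf 3}$ and ${\bf 4}$, statement (ii) follows from \cite{HM}, 4.17. For type ${\bf 2}$, by \cite{HM}, 4.20, the set $U$ is closed under a polynomial $m$ such that $m(x,y,y)=m(y,y,x)=x$ on $U$ and the maps $x\mapsto m(x,y,z)$, $y,z\in U$, are permutations of $U$. Choose any $0\in U$ and put $x+y=m(x,0,y)$ and $x-y=m(x,y,0)$.
\endproof

We begin with the non-abelian case, where the lower bounds are due to Berman \cite{Be}.

\medskip

{\bf Proof of Theorem \ref{th2}(a).} Put $a\le b$ if $p(a)\le p(b)$ for every unary polynomial $p:A\to\{0,1\}$. By Lemma \ref{lem1}(i) this is a partial order. Unary polynomials preserve it, and by transitivity so do all polynomials. For $a\in A^n$, the meet of all $p(x_i)$ with $p(a_i)=1$ is the indicator of the set $\{x: x\ge a\}$. Taking joins, we see that the $U$-valued polynomials are exactly the monotone maps $A^n\to\{0,1\}$. Let $M_n$ be their number. A polynomial $f$ is determined by the compositions $pf$, and so $\log|P_n|\asymp\log M_n$.

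If our order is equality, then $M_n=2^{|A|^n}$. In this case some polynomial interchanges $0$ and $1$. Hence these two elements are incomparable in every partial order preserved by the operations, and by Lemma \ref{lem1}(i) every such order is equality.

Suppose now that $u<v$ for some $u,v\in A$. Number the elements of $A$ by integers increasing along the order. By Chebyshev's inequality, at least half of all $n$-tuples have their sum of entries in an interval of length $O(\sqrt n)$. So some sum is shared by at least $c|A|^n/\sqrt n$ tuples, where $c>0$. These tuples form an antichain, whence $\log_2M_n\ge c|A|^n/\sqrt n$.

For the opposite bound, partition $A^n$ into Boolean cubes by fixing the positions and values of all entries outside $\{u,v\}$. By Hansel's theorem \cite{Ha}, a $k$-dimensional cube has at most $3^{\binom{k}{\lfloor k/2\rfloor}}\le3^{2^k/\sqrt{k+1}}$ monotone maps to $\{0,1\}$. Therefore
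$$\log_3M_n\le\sum_{a\in A^n}(k(a)+1)^{-1/2},$$
where $k(a)$ counts the entries of $a$ in $\{u,v\}$. By Chebyshev's inequality again, the proportion of tuples with $k(a)<n/|A|$ is $O(1/n)$. So the sum is $O(|A|^n/\sqrt n)$. \qed

\medskip

From now on $\mu$ is abelian. Call a list of pairs $(a_1,b_1),\dots,(a_k,b_k)$ from $A^2$ {\it active} if there is a polynomial $h:A^k\to U$ such that $h(a_1,\dots,a_k)\ne0$, but $h(x_1,\dots,x_k)=0$ whenever $x_i=b_i$ for some $i$. Such an $h$ is a $U$-valued version of the absorbing polynomials of \cite{AM}. The empty list is active. Permutations and sublists of an active list are active, since one may substitute $a_i$ for $x_i$.

\begin{Lemma}\label{lem2}
Let the congruence $\alpha_i$ be generated by a set of pairs $\Sigma_i$, $1\le i\le k$. Then $[\alpha_1,\dots,\alpha_k]\ne0$ if and only if some list in $\Sigma_1\times\dots\times\Sigma_k$ is active.
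\end{Lemma}

\proof Given an active list, take $f=h$ and $g=0$.

Conversely, let $f,g,{\bf a}_i,{\bf b}_i$ be as in the definition of the commutator. By Lemma \ref{lem1}(i) we may assume that $f$ and $g$ take values in $U$. Start with $h=f-g$, and for $i=1,\dots,k$ in turn replace $h$ by $h-h|_{{\bf x}_i={\bf b}_i}$. This does not change the values on $\prod_i\{{\bf a}_i,{\bf b}_i\}$, and the resulting polynomial vanishes whenever some ${\bf x}_i$ equals ${\bf b}_i$.

Now pass from ${\bf b}_1$ to ${\bf a}_1$, changing one entry at a time. At some step, where an entry $b_1$ becomes $a_1$, the value of $h(\,\cdot\,,{\bf a}_2,\dots,{\bf a}_k)$ changes. Freeze the other entries of ${\bf x}_1$ to obtain $h'(x_1,{\bf x}_2,\dots,{\bf x}_k)$, and replace $h$ by $h'-h'|_{x_1=b_1}$. Treating ${\bf x}_2,\dots,{\bf x}_k$ in the same way, we get an active list of pairs $(a_i,b_i)\in\alpha_i$.

Fix all these pairs but the first. Let $H$ be the set of polynomials $A^k\to U$ that vanish whenever $x_i=b_i$ for some $i\ge2$. The list with first pair $(a,b)$ is inactive if and only if
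$$h(a,a_2,\dots,a_k)=h(b,a_2,\dots,a_k)\quad\text{for all }h\in H.$$
Indeed, a witness of activity violates this equality, and if $h\in H$ violates it, then $h-h|_{x_1=b}$ is a witness. The displayed condition defines an equivalence relation stable under unary polynomials, that is, a congruence. It does not contain $\alpha_1$, so it misses a pair from $\Sigma_1$. Use this pair in place of $(a_1,b_1)$, and repeat for $i=2,\dots,k$.
\endproof

Let $L$ be a list of pairs. A set $\Pi\subseteq A^2$ is {\it unbounded over $L$} if $L$ followed by any list of pairs from $\Pi$, possibly empty, is active. We denote by $L\Pi^N$ the list $L$ followed by $N$ copies of each pair from $\Pi$.

\begin{Lemma}\label{lem3}
(i) Let a congruence $\theta$ be generated by a set of pairs $\Sigma$. Then $\theta$ is $s$-persistent if and only if $A^2\setminus\theta$ is unbounded over some list of $s$ pairs from $\Sigma$.

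(ii) If $\Pi$ is unbounded over $L$, then there is a congruence $\theta$ disjoint from $\Pi$ such that $A^2\setminus\theta$ is unbounded over $L$. In particular, $\theta$ is $0$-persistent.
\end{Lemma}

\proof (i) The `if' part holds because every $\alpha_i\not\le\theta$ contains a pair outside $\theta$. Conversely, let $\theta$ be $s$-persistent. Applying Lemma \ref{lem2} to $\theta$ and the principal congruences of the pairs outside $\theta$, we obtain for every $N$ a list $L\in\Sigma^s$ such that $L(A^2\setminus\theta)^N$ is active. One $L$ serves for infinitely many $N$, and therefore for all $N$.

(ii) Enlarge $\Pi$ to a maximal set unbounded over $L$, and put $\Sigma=A^2\setminus\Pi$. By maximality, there is $N$ such that $L\Pi^N\{\sigma\}^N$ is inactive for every $\sigma\in\Sigma$. Let $\theta$ be the congruence generated by $\Sigma$. Suppose that it contains a pair $\pi\in\Pi$. The list $L\Pi^N\{\pi\}^M$ with $M=N|A|^2$ is active. By Lemma \ref{lem2}, its last $M$ pairs can be replaced by pairs from $\Sigma$ without loss of activity. One of them occurs at least $N$ times, a contradiction. Hence $\theta=\Sigma$.
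\endproof

Let $d$ be the largest index of a $0$-persistent congruence. An active list of two pairs from $\mu$ would give $h(b_1,b_2)=h(b_1,a_2)$ and $h(a_1,b_2)\ne h(a_1,a_2)$, contrary to the term condition that defines abelian congruences. So every $0$-persistent congruence contains $\mu$, and $d\le|A/\mu|$.

Suppose that a congruence $\theta$ of index $d$ is $s$-persistent for arbitrarily large $s$. Then some pair $\pi\in\theta$ occurs arbitrarily often in the lists given by Lemma \ref{lem3}(i), and $(A^2\setminus\theta)\cup\{\pi\}$ is unbounded over the empty list. Lemma \ref{lem3}(ii) gives a $0$-persistent congruence strictly below $\theta$, contrary to the choice of $d$. Thus the number $s$ in Theorem \ref{th2}(b) is well defined.

For the lower bound we isolate individual tuples by long commutators, as Maurer and Rhodes \cite{MR} did in simple groups.

\begin{Prop}\label{p1}
For $n\ge s$ we have $\log_2|P_n|\ge\binom ns d^{\,n-s}$.
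\end{Prop}

\proof Take an $s$-persistent congruence $\theta$ of index $d$ and a transversal $B$ of its classes. The pairs $(c,b)\in\theta$ with $b\in B$ generate $\theta$. By Lemma \ref{lem3}(i), the set $A^2\setminus\theta$ is unbounded over a list $L$ of such pairs $(c_1,b_1),\dots,(c_s,b_s)$. Since $L$ is active, $c_j\ne b_j$, and so $c_j\notin B$.

Let $T$ consist of the $n$-tuples whose entries outside $B$, read from left to right, are exactly $c_1,\dots,c_s$. Then $|T|=\binom nsd^{\,n-s}$. For $a\in T$, form the list of all pairs $(a_i,b)$ with $1\le i\le n$ and $b\in B\setminus\{a_i\}$. It consists of $L$ and of pairs outside $\theta$, so it is active. In a witnessing polynomial, substitute $x_i$ for all the variables that belong to position $i$. We obtain a polynomial $h_a:A^n\to U$ with $h_a(a)\ne0$ that vanishes whenever $x_i\in B\setminus\{a_i\}$ for some $i$.

Every $x\in T\setminus\{a\}$ has such a position $i$. Indeed, either some position is outside $B$ in $a$ but not in $x$, or the entries outside $B$ coincide and the tuples differ elsewhere. Thus $h_a$ vanishes on $T\setminus\{a\}$, and the sums of the $h_a$ over the $2^{|T|}$ subsets of $T$, bracketed in any way, are distinct.
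\endproof

For the upper bound we evaluate polynomials in lexicographic order, as in \cite{AMM,XYY}. To reach the exact exponent $s$, we let the order of the alphabet vary with the position.

\begin{Prop}\label{p2}
We have $\log|P_n|=O(n^sd^n)$.
\end{Prop}

\proof Let $\Omega$ be the set of all linear orders on $A$. Divide the $n$ positions into blocks $I_\omega$, $\omega\in\Omega$, of size at least $\lfloor n/|\Omega|\rfloor$. Order $A^n$ lexicographically, using $\omega$ at the positions of $I_\omega$. Call $a\in A^n$ {\it critical} if some two polynomials differ at $a$ and agree at all earlier tuples. A polynomial is determined by its values at the critical tuples, so it suffices to show that there are $O(n^sd^n)$ of them. We use the following property.

\smallskip

$(*)$ {\it Let $a$ be critical. For the positions $i$ in some set $J$, let $b_i$ be smaller than $a_i$ in the order used at $i$. Then the list $(a_i,b_i)$, $i\in J$, is active.}

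\smallskip

Indeed, replacing any nonempty set of these $a_i$ by the $b_i$ gives an earlier tuple. So the commutator of the corresponding principal congruences is nonzero, and Lemma \ref{lem2} applies.

There are finitely many sets $\Pi\subseteq A^2$ and lists $L$ of length at most $s+1$. Choose $N\ge1$ such that, for all of them, activity of $L\Pi^N$ implies that $\Pi$ is unbounded over $L$.

Let $a$ be critical. Denote by $B_\omega$ the set of elements that occur in $a$ at least $N|A|$ times within the block $I_\omega$. Call the other entries of that block {\it rare}. The total number of rare entries is bounded independently of $n$. Let $\Pi$ be the set of pairs $(b,c)$ such that $b\in B_\omega$ and $c<_\omega b$ for some $\omega$. By $(*)$ the list $\Pi^N$ is active. By Lemma \ref{lem3}(ii), some $0$-persistent congruence $\theta$ is disjoint from $\Pi$. Disjointness means that each element of $B_\omega$ is the $\omega$-least element of its $\theta$-class. Hence $|B_\omega|\le|A/\theta|\le d$.

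It follows that the number of critical tuples for which some $|B_\omega|<d$ is at most
$$n^{O(1)}d^n(1-1/d)^{\lfloor n/|\Omega|\rfloor}=o(d^n)$$
for large $n$.

Suppose that $|B_\omega|=d$ for all $\omega$. Then $\theta$ has index $d$, and $B_\omega$ is the set of all $\omega$-least elements of its classes. This determines $\theta$: if the order $\omega$ begins with $c<c'$, then $(c,c')\in\theta$ exactly when $c'\notin B_\omega$. So $\theta$ is the only $0$-persistent congruence disjoint from $\Pi$.

Assume that $a$ has $s+1$ rare entries. Pair each of them with the least element of its $\theta$-class, in the order used at its position. We get a list $L$ of $s+1$ pairs from $\theta$, and $L\Pi^N$ is active by $(*)$. By Lemma \ref{lem3}(ii) and the uniqueness of $\theta$, the set $A^2\setminus\theta$ is unbounded over $L$. Then $\theta$ is $(s+1)$-persistent, a contradiction. Thus $a$ has at most $s$ rare entries. For each of the finitely many families $(B_\omega)$, there are $O(n^sd^n)$ such tuples.
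\endproof

Propositions \ref{p1} and \ref{p2} complete the proofs of Theorems \ref{th1} and \ref{th2}.

\section{Proof of Theorem 3}

Congruence modularity of a variety is equivalent to the existence of terms satisfying Day's identities \cite{D}. These identities remain valid in expansions, so sufficiency follows from Theorem \ref{th1}. Necessity follows from (a), applied to the pentagon. It remains to prove (a) and (b). Let $\V$ be locally finite, idempotent and not congruence modular.

The next lemma is a form of the description of non-modular idempotent varieties by pentagons, due to McGarry \cite{Mc} and Opr\v{s}al \cite{Op}. We include a proof.

\begin{Lemma}\label{lem4}
There are finite algebras $X,B\in\V$ with $|B|\ge2$ and a nonempty proper subset $X_0\subset X$ with the following property. If a term $f$ depends on its $i$th variable in $B$ and $f(z_1,\dots,z_k)\in X_0$ in $X$, then $z_i\in X_0$.
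\end{Lemma}

\proof A variety is congruence modular if and only if it satisfies the Shifting Lemma \cite{G}. So some $P\in\V$ has congruences $\alpha,\beta,\gamma$ with $\alpha\cap\beta\le\gamma$ and elements $a,b,c,d$ such that
$$(a,c),(b,d)\in\alpha,\quad(a,b),(c,d)\in\beta,\quad(b,d)\in\gamma,\quad(a,c)\notin\gamma.$$
We may assume that these four elements generate $P$, so $P$ is finite. Let $B$ consist of those $y\in a/\alpha$ that are $\beta$-related to an element of $b/(\alpha\cap\gamma)$. By idempotence $B$ is a subalgebra, and it contains $a$ and $c$. For $z\in P$ put
$$\rho_z=\{(y,y')\in B^2:\ y\mathrel\beta w\mathrel\gamma w'\mathrel\beta y'\text{ for some }w,w'\in z/\alpha\}.$$
Then $\rho_b=B^2$, while $\rho_a=\gamma|_B\ne B^2$ because $\alpha\cap\beta\le\gamma$. The triples $(z,y,y')$ with $(y,y')\in\rho_z$ form a subalgebra of $P\times B^2$.

By idempotence, $X=\{z:\rho_z\supseteq\rho_a\}$ is a subalgebra, and for $z\in X$ the relation $\rho_z$ is a reflexive symmetric subalgebra of $B^2$. Replace each of these $\rho_z$ by its $|B|$-fold composition with itself. Now they are congruences of $B$, and the triples still form a subalgebra of $X\times B^2$. Factor $B$ by $\rho_a$, choose a minimal nonzero congruence of the quotient, and replace $B$ by a nontrivial class of this congruence. On the new $B$, each $\rho_z$ is either equality or the full relation. Let $X_0$ be the set of $z\in X$ for which it is equality. Then $a\in X_0$, $b\notin X_0$, and
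$$\{(z,y,y')\in X\times B^2:\ z\notin X_0\text{ or }y=y'\}$$
is a subalgebra.

Let $f$ depend on its $i$th variable in $B$, and let $z_i\notin X_0$. Choose $y,y'\in B^k$ that differ only at $i$ and satisfy $f(y)\ne f(y')$. All triples $(z_j,y_j,y'_j)$ belong to the last subalgebra. Hence $f(z_1,\dots,z_k)\notin X_0$.
\endproof

For a term $f$, let $I(f)$ be the set of indices of the variables on which it depends in $B$. This set is nonempty by idempotence.

Given a finite set $W$ of {\it vertices}, we construct an algebra $A(W)\in\V$. The {\it support} of $z\in X^W$ is $\{v\in W:z_v\in X_0\}$. By Lemma \ref{lem4}, the support of $f(z_1,\dots,z_k)$ lies in the support of $z_i$ for all $i\in I(f)$. So the elements with support of size at most one form a subalgebra $D$ of $X^W$. Let $Q$ be a finite direct power of $B$ of cardinality $q\ge|D|$. In $D\times Q$, identify $(z,y)$ with $(z,y')$ whenever the support of $z$ is empty. This is a congruence: if the result of an operation $f$ has nonempty support, then so do its arguments with indices in $I(f)$, and these determine the $Q$-coordinate of the result. Denote the quotient by $A(W)$.

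We call $z$ the {\it top} of an element $(z,y)$. Elements whose top has empty support are {\it blank}. Every other element has a {\it vertex}, the only point of the support, and a {\it value} $y\in Q$. The operations of $\V$ have the following property.

\smallskip

$(**)$ {\it If $f(a_1,\dots,a_k)$ is not blank, then the $a_i$, $i\in I(f)$, are not blank. They have the same vertex as $f(a_1,\dots,a_k)$, and their values determine its value.}

\smallskip

For every $v\in W$ fix a top with support $\{v\}$, and let $[v,y]$ be the element with this top and value $y$. Fix also a blank element $o$. For each operation added below, the top of the result depends only on the tops of the arguments. So every $n$-ary term operation induces a map $D^n\to D$. The logarithm of the number of such maps is $O(q^n)$. We shall also use the standard fact that every operation on a finite set is a composition of binary operations.

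Part (a) of the theorem follows from the next statement.

\begin{Prop}\label{p3}
Let $\Gamma$ be a non-complete graph on a finite vertex set $W$. Then $A(W)$ has an expansion $A\in\mathcal E$ with $\log|F_n|\asymp q^n\ind\Gamma^n$.
\end{Prop}

\proof Choose distinct non-adjacent vertices $u,w$, and put $\bot=[w,y_0]$ for a fixed $y_0\in Q$. Add the following operations, for all $v\in W$ and all maps $\phi:Q^2\to Q$. In every case not listed, the result is $o$.
\begin{itemize}
\item $h_v(a)=[u,y]$ if $a$ has vertex $v$ and value $y$; and $h_v(a)=\bot$ if $a$ has a vertex that is neither equal nor adjacent to $v$.
\item $a\circ_\phi a'=[u,\phi(y,y')]$ if $a,a'$ have vertex $u$ and values $y,y'$; and $a\circ_\phi a'=\bot$ if $a$ or $a'$ has vertex $w$.
\item $a\oplus a'=[u,y]$ if one argument has vertex $u$ and value $y$ while the other has vertex $w$; and $a\oplus a'=\bot$ if both have vertex $w$.
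\end{itemize}

Let $T$ be an independent set in $\Gamma^n$. For each $\delta\in T$ choose any map $\psi_\delta:Q^n\to Q$. Write $\psi_\delta$ as a composition of binary operations in which all $n$ variables occur, and apply the corresponding composition of the $\circ_\phi$ to $h_{\delta_1}(x_1),\dots,h_{\delta_n}(x_n)$. At a tuple $([\delta'_i,y_i])_i$ with $\delta'\in T$, this term gives $[u,\psi_\delta(y)]$ if $\delta'=\delta$, and $\bot$ otherwise. The $\oplus$-sum of these terms over $T$ therefore determines all the $\psi_\delta$. Hence $|F_n|\ge q^{q^n|T|}$.

Call two elements {\it close} if one of them is blank, or if they have equal values and equal or adjacent vertices. Close elements with the same top are equal. The operations of $\V$ preserve closeness by $(**)$. So do the new operations: if two entrywise close tuples of arguments both give non-blank results, then they fall under the same case of the definition and give the same result.

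Fix a map $D^n\to D$, and consider the term operations $f$ inducing it. They all define the same partition of $A^n$ into at most $|D|$ parts according to the top of $f(a)$. In each part choose a maximal set of pairwise non-close tuples. Since $f$ takes equal values at close tuples of one part, it is determined by its values on the chosen sets.

To bound the size of a chosen set, assign one fixed vertex and one fixed value to all blank elements. Two tuples with the same vector of values are close if their vectors of vertices are equal or adjacent in $\Gamma^n$. So each chosen set has at most $q^n\ind\Gamma^n$ members, and
$$\log|F_n|\le O(q^n)+|D|\,q^n(\ind\Gamma^n)\log|A|,$$
as required.
\endproof

For part (b) we use another expansion. Let $H$ be a nonempty finite set, let $\rho\subseteq H^4$, and let $c:H\to\{0,1\}$. A {\it system} is a set $K\subseteq\{1,\dots,n\}^4$. Its {\it solutions} are the $h\in H^n$ with $(h_i,h_j,h_k,h_l)\in\rho$ for all $(i,j,k,l)\in K$. An index is {\it leading} if it is the first entry of a quadruple from $K$. Let $N(K)$ be the number of different vectors $(c(h_i))_{i\text{ leading}}$ given by the solutions, and put $N_n=\max_KN(K)$.

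\begin{Lemma}\label{lem5}
From $H,\rho,c$ one can effectively construct $A\in\mathcal E$ and an integer $q\ge2$ such that $\log|F_n|\asymp q^nN_n$.
\end{Lemma}

\proof Take $W=H\cup\{u\}$ with $u\notin H$, and regard $0,1$ as two elements of $Q$. Add to $A(W)$ the following operations, again with result $o$ in all other cases.
\begin{itemize}
\item For each $\phi:Q^2\to Q$, put $a*_\phi a'=[u,\phi(y,y')]$ if $a,a'$ are non-blank with values $y,y'$.
\item Put $g(a_1,\dots,a_4)=[u,c(h_1)]$ if the $a_j$ are non-blank and their vertices form a quadruple $(h_1,\dots,h_4)\in\rho$.
\end{itemize}

Given $K$, choose $N(K)$ solutions $h$ with different vectors of leading bits. The $q^nN(K)$ tuples $([h_i,y_i])_i$, $y\in Q^n$, are distinguished by the values of the terms $x_i$ and $g(x_i,x_j,x_k,x_l)$, $(i,j,k,l)\in K$. These terms are non-blank there, and the operations $*_\phi$ produce every $Q$-valued function of their values. So $|F_n|\ge q^{q^nN_n}$.

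Conversely, assign the value $0$ to blank elements. We claim that for every term $t(x_1,\dots,x_n)$ there is a system $K$ such that the following holds on the set of those $a\in A^n$ for which $t(a)$ is not blank.
\begin{enumerate}
\item Either the vertex of $t(a)$ is always $u$, or there is an index $i$ such that $a_i$ is always non-blank and has the same vertex as $t(a)$.
\item For each quadruple from $K$, the corresponding entries of $a$ are non-blank and their vertices satisfy $\rho$.
\item The value of $t(a)$ is a function of the values of $a_1,\dots,a_n$ and of the bits $c$ of the vertices at the leading indices.
\end{enumerate}
For variables, and for terms that are always blank, take $K=\emptyset$. If $t=f(t_1,\dots,t_k)$ with $f$ an operation of $\V$, use $(**)$ and take the union of the systems of the $t_i$, $i\in I(f)$. For $t=t_1*_\phi t_2$, take the union of the two systems. If $t=g(t_1,\dots,t_4)$ is not always blank, then each $t_j$ satisfies the second alternative of 1 with some index $i_j$, because $u\notin H$. Then $K=\{(i_1,\dots,i_4)\}$ works. This proves the claim.

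A term operation is thus determined by the induced map $D^n\to D$, by one of $2^{n^4}$ systems, and by a $Q$-valued function on a set of at most $q^nN_n$ elements. Since $N_n\ge1$, the upper bound follows.
\endproof

A {\it Wang tile} is a unit square with coloured sides. In a tiling, neighbouring tiles must have the same colour on their common side. By Berger's theorem \cite{Bg}, it is undecidable whether a finite set $\mathcal T$ of tiles can tile the plane. By compactness, it can do so if and only if it can tile every square.

Given $\mathcal T$, put $H=\mathcal T\times\{0,1\}^5$, and denote the five bits of $h\in H$ by $c(h)$, $c_E(h)$, $c_W(h)$, $c_N(h)$, $c_S(h)$. Write $h\to h'$ if the tile of $h'$ fits to the east of the tile of $h$ and
$$c_E(h)=c(h'),\qquad c_W(h')=c(h).$$
Define $h\uparrow h'$ in the same way for the northern neighbour, using $c_N$ and $c_S$. Let $\rho$ consist of the quadruples with $h_1\to h_2$, $h_3\to h_4$, $h_1\uparrow h_3$ and $h_2\uparrow h_4$. Put $\lambda=\limsup\sqrt[n]{N_n}$; clearly $\lambda\le2$.

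\begin{Lemma}\label{lem6}
If $\mathcal T$ tiles the $\ell\times\ell$ square, then $\lambda\ge2^{(1-1/\ell)^2}$. Otherwise $\lambda<2$.
\end{Lemma}

\proof Given a tiling, take the $\ell^2$ cells as indices and the $2\times2$ blocks as quadruples. The bits $c$ can be chosen freely, with the other bits copied from the neighbours. Disjoint copies of this system give $N_n\ge2^{(\ell-1)^2\lfloor n/\ell^2\rfloor}$.

Now suppose that there is no such tiling, and let $K$ be a system having a solution. Write $i\approx j$ if $c(h_i)=c(h_j)$ in every solution. Call $i$ {\it good} if it is leading and is equivalent to no other index. Let $b$ be the number of the remaining, {\it bad}, indices. A class containing a leading index is either a good singleton or consists of at least two bad indices. So $N(K)\le2^{n-b/2}$.

For each good $i$, choose a quadruple $(i,\sigma i,\tau i,i^*)\in K$. If $\sigma i=\sigma j$, then $c(h_i)=c_W(h_{\sigma i})=c(h_j)$ in every solution, whence $i=j$. Thus the partial map $\sigma$ is injective, and so is $\tau$. If $i$, $\sigma i$ and $\tau i$ are good, then in every solution
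$$c(h_{\tau\sigma i})=c_N(h_{\sigma i})=c(h_{i^*})=c_E(h_{\tau i})=c(h_{\sigma\tau i}).$$
Hence $\tau\sigma i=\sigma\tau i$, provided that $\tau\sigma i$ is good too.

By injectivity, at most $2^{2\ell+1}b$ indices are taken to a bad index by some word of length at most $2\ell$ in $\sigma,\tau$. If an index $i$ were not among them, we could take any solution and put the tile of $h_{\sigma^j\tau^ki}$ in the cell $(j,k)$, $0\le j,k<\ell$. Since $\sigma$ and $\tau$ commute on the indices involved, this would tile the square. Therefore $b\ge2^{-2\ell-1}n$, and $\lambda<2$.
\endproof

Let $A$ and $q$ be given by Lemma \ref{lem5}, so that $\pot A=q\lambda$. Compute $\ell$ with $q\,2^{(1-1/\ell)^2}>2q-1$, and check whether $\mathcal T$ tiles the $\ell\times\ell$ square. If it does not, then it does not tile the plane. If it does, then by Lemma \ref{lem6} we have $2q-1<\pot A\le2q$, with equality if and only if $\mathcal T$ tiles the plane. An algorithm for integrality would thus contradict Berger's theorem. Theorem \ref{th3} is proved.

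\section{Proof of Theorem 4}

Let $m=6r$, and let $\tau$ be a transposition in the symmetric group $S_3$. Define a matrix $(p_{\lambda j})$ with $\lambda,j\in\{0,\dots,m-1\}$ by
$$p_{\lambda\lambda}=1,\qquad p_{\lambda,\lambda+1}=1\ \ (\lambda<m-1),\qquad p_{m-1,0}=\tau,$$
all other entries being zero. Let $R_m$ be the Rees matrix semigroup over $S_3$ with this sandwich matrix. Its elements are $0$ and the triples $(i,g,\lambda)$. The product $(i,g,\lambda)(j,h,\kappa)$ equals $(i,gp_{\lambda j}h,\kappa)$ if $p_{\lambda j}\ne0$, and is zero otherwise.

\medskip

{\bf The lower bound.} Consider the word $y_0=zx_1^2\cdots x_{m-1}^2z$ and the words $y_j$, $1\le j<m$, obtained from it by replacing $x_j^2$ with $x_j$. Substitute
$$z=(0,1,0),\qquad x_j=(\epsilon j,g_j,\epsilon j),\qquad\epsilon\in\{0,1\},\quad g_j\in\{1,\tau\}.$$
Identify the subgroup $\{(0,g,0)\}$ with $S_3$. Then $y_0=\tau^\epsilon$ and $y_j=g_j\tau^\epsilon$. So these $m$ words take all combinations of values in $\{1,\tau\}$, although they involve only $m-1$ variables besides $z$.

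With $k$ disjoint sets of variables $x_j$ and a common $z$, we obtain $km$ words taking all combinations of values in $\{1,\tau\}$. For a set $J$ of these words, let $y_J$ be their product, with $y_\emptyset=z$. Substitute a $3$-cycle $\zeta$ for one more variable $t$. Then $y_Jty_J=\zeta^{\chi_J}$, where $\chi_J=\pm1$ is the character of $\{1,\tau\}^{km}$ corresponding to $J$. The $2^{km}$ characters are linearly independent over the field of three elements. So the products of the words $y_Jty_J$ with exponents $1,2,3$ define $3^{2^{km}}$ different operations in $k(m-1)+2$ variables. Hence $\pot R_m\ge2^{m/(m-1)}$.

\medskip

{\bf The upper bound.} Join a row and a column of the matrix by an edge if their common entry is nonzero. This gives a cycle $C$ of length $12r$. Call the edge with entry $\tau$ {\it marked}.

For a graph $K$ and a homomorphism $\phi:K\to C$, let $\epsilon_\phi(e)$ be $1$ if the edge $e$ goes to the marked edge, and $0$ otherwise. Call $\phi$ and $\phi'$ {\it equivalent} if there is a $\{0,1\}$-valued function $\sigma$ on the vertices such that
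$$\epsilon_{\phi'}(vv')\equiv\epsilon_\phi(vv')+\sigma(v)+\sigma(v')\pmod2$$
for every edge $vv'$.

\begin{Lemma}\label{lem7}
If $K$ has at most $2n$ vertices, then there are at most $12^{2n/r}$ equivalence classes of homomorphisms $K\to C$.
\end{Lemma}

\proof A closed walk of length less than $12r$ in $C$ lies in a path, and so it uses the marked edge an even number of times. Hence, on a component of $K$ with fewer than $r$ vertices, every $\epsilon_\phi$ has even sum over each cycle. All homomorphisms of such a component are therefore equivalent.

In the union of the other components, choose a maximal set $Z$ of vertices at pairwise distances greater than $2r$. The balls of radius $r$ around them are disjoint and have at least $r$ vertices each, so $|Z|\le2n/r$. Divide $C$ into $12$ arcs of $r$ vertices. It suffices to show that $\phi$ and $\phi'$ are equivalent if $\phi(z)$ and $\phi'(z)$ lie in the same arc for every $z\in Z$.

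Each vertex $v$ of these components is within distance $2r$ of $Z$. So $\phi(v)$ and $\phi'(v)$ are joined by a path of length less than $5r$. Put $\sigma(v)=1$ if this path contains the marked edge, and $\sigma(v)=0$ otherwise. For an edge $vv'$, the two paths and the two images of the edge form a closed walk of length at most $10r$. It uses the marked edge an even number of times, which is the required congruence.
\endproof

Let $w=x_{j_1}\cdots x_{j_l}$ be a word in $x_1,\dots,x_n$. Define a graph $K$ with two vertices $j^-,j^+$ for each variable $x_j$ occurring in $w$, and with an edge $j^+k^-$ for each factor $x_jx_k$ of $w$. There are $2^{O(n^2)}$ possibilities for $K$, $j_1$ and $j_l$. Fix one of them.

The value of $w$ is zero if one of its variables is replaced by zero. A substitution $x_j=(\phi(j^-),g_j,\phi(j^+))$ gives a nonzero value if and only if $\phi$ is a homomorphism $K\to C$, where $\phi(j^-)$ is regarded as a column and $\phi(j^+)$ as a row. That value is $(\phi(j_1^-),w_\phi(g),\phi(j_l^+))$, where
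$$w_\phi(g)=g_{j_1}\tau^{\epsilon_\phi(j_1^+j_2^-)}g_{j_2}\tau^{\epsilon_\phi(j_2^+j_3^-)}\cdots g_{j_l}$$
is a polynomial of $S_3$. If $\phi$ and $\phi'$ are equivalent by means of $\sigma$, then
$$w_{\phi'}(g)=\tau^{\sigma(j_1^-)}w_\phi(g')\,\tau^{\sigma(j_l^+)},\qquad\text{where }g'_j=\tau^{\sigma(j^-)}g_j\tau^{\sigma(j^+)}.$$
By Lemma \ref{lem7}, the operation defined by $w$ is therefore determined by at most $12^{2n/r}$ polynomials of $S_3$. Since $\log|P_n(S_3)|\asymp n2^n$ (see Example 1 below), we obtain
$$\log|F_n|=O(n\,2^n\,12^{2n/r}).$$
Thus $\pot R_m\le2\cdot12^{12/m}$, and this is less than $3$ for $m\ge78$. Theorem \ref{th4} is proved.

\section{Examples and questions}

{\bf Example 1.} The group $S_3$ has the abelian monolith $A_3$, so $d\le2$. The only normal subgroup not contained in $A_3$ is $S_3$. The left-normed commutator word shows that $[A_3,S_3,\dots,S_3]\ne0$ for every length, while $[A_3,A_3]=0$. So $A_3$ is $1$-persistent but not $2$-persistent. Theorem \ref{th2} gives the well-known order of growth $n2^n$ for $\log|F_n|$ and $\log|P_n|$.

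\medskip

{\bf Example 2.} A lattice has no nonzero abelian congruences, and its operations preserve its order. Hence $\log|F_n|\asymp d^n/\sqrt n$ for every nontrivial finite lattice, where $d$ is the largest cardinality of a monolithic quotient. For the two non-distributive lattices with five elements, this is $5^n/\sqrt n$. Thus the estimate $\log|F_n|>c|A|^n$, which accompanies the equality $\pot A=|A|$ for groups and rings in \cite{O}, can fail in other modular varieties, but only by a factor of order $\sqrt n$.

\medskip

{\bf Example 3.} Let $A_0$ be any finite algebra such that $\var A_0$ is not congruence modular. The algebra formed by the idempotent term operations of $A_0$ has no Day terms, so Theorem \ref{th3} applies to the variety it generates. We obtain a finite algebra of irrational potential that satisfies every idempotent Mal'cev condition valid in $\var A_0$. Consequently, an idempotent Mal'cev condition forces integer potentials if and only if it forces finitely generated varieties to be congruence modular.

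\medskip

Theorem \ref{th1} determines $\log|F_n|$ only up to a bounded factor. For groups, the following question has a positive answer \cite{XYY}.

\medskip

{\bf Question 1.} Under the hypotheses of Theorem \ref{th1}, does $\log|F_n|/(n^sd^n)$ converge?

\medskip

{\bf Question 2.} Does the equivalence in Theorem \ref{th3} hold for locally finite varieties that are not idempotent?

\medskip

{\bf Question 3.} Is the potential of a finite semigroup always an algebraic number, and can it be computed from the multiplication table?

\end{document}
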